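\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\alph*),font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wt}{wt}
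\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\Dperf}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\Dsg}{\mathbf{D}^{\mathrm{sg}}}
\newcommand{\Dfd}{\mathbf{D}^{\mathrm{fd}}}
\newcommand{\tD}{\widetilde{\mathscr D}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Serre}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sK}{\mathscr K}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}

\begin{document}

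\title[Spherical kernels of categorical resolutions]{Spherical kernels of categorical resolutions of Gorenstein singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Categorical resolutions, spherical functors, Gorenstein singularities, nodal singularities}

\begin{abstract}
We show that the derived category of every complex projective Gorenstein scheme is the Verdier quotient of a categorical resolution by the image of a single spherical functor with smooth and proper source. The Serre functor of this resolution differs from that of the scheme by a product of powers of commuting spherical twists. Conversely, a variety with such a presentation is Gorenstein, and if the spherical functor is a spherical object, then the variety has exactly one singular point, which is a node.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

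Let $Y$ be a singular projective variety. A categorical resolution of $Y$, in the sense of Kuznetsov \cite{Kuz08}, consists of an admissible subcategory $\tD$ of the derived category of some smooth projective variety and of two functors
\[
\sigma_*\colon\tD\to\Db(Y),\qquad \sigma^*\colon\Dperf(Y)\to\tD,
\]
which behave like pushforward and pullback along a resolution of rational singularities. Categories such as $\tD$ are called \emph{geometric}. Categorical resolutions always exist in characteristic zero \cite{KL15,Orl16}, and by Efimov \cite{Efi20} one can arrange that $\Db(Y)$ is the quotient of $\tD$ by $\ker(\sigma_*)$. The kernel then plays the part of the exceptional locus. One would like to know what structure it has, and how much it remembers of the singularities.

The model answer is due to Cattani, Giovenzana, Liu, Magni, Martinelli, Pertusi and Song \cite[Theorem~1.1]{CGL}, and independently to Kuznetsov and Shinder \cite[Theorem~5.8]{KS23}. If $Y$ has a single node and $\dim(Y)\ge2$, they find a weakly crepant categorical resolution which is a localization, and whose kernel is generated by one $2$- or $3$-spherical object. Their proofs use the spinor bundles on the exceptional quadric.

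We extend this description of the kernel to all Gorenstein singularities. These need not be isolated, rational, normal or complete intersections. Recall that a functor $\Phi\colon\sB\to\tD$ with both adjoints is \emph{spherical} if the cones of the unit $\id\to\Phi^R\Phi$ and of the counit $\Phi\Phi^R\to\id$ are equivalences. The second cone is the \emph{twist} of $\Phi$. A spherical object gives such a functor with $\sB=\Db(\mathrm{pt})$.

\begin{theorem}\label{thm:main}
Let $Y$ be a projective Gorenstein scheme of pure dimension $d$. There is a weakly crepant categorical resolution $\sigma_*\colon\tD\to\Db(Y)$, carrying a tensor action of $\Dperf(Y)$, with the following properties.
\begin{enumerate}
\item The kernel of $\sigma_*$ is generated, as a triangulated category, by the image of a single spherical functor $\Phi\colon\sB\to\tD$ whose source $\sB$ is geometric.
\item The functor $\sigma_*$ induces an equivalence $\tD/\ker(\sigma_*)\simeq\Db(Y)$.
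\item There is a semiorthogonal decomposition of $\sB$ with components $\sB_1,\dots,\sB_r$ such that each $\Phi|_{\sB_i}$ is spherical. The twists $T_i$ of these functors commute, their product is the twist of $\Phi$, and for suitable integers $a_i$ the Serre functor of $\tD$ is
\[
\Serre_{\tD}\simeq T_1^{a_1}\circ\dots\circ T_r^{a_r}\circ(-\otimes\omega_Y)[d].
\]
\end{enumerate}
\end{theorem}

Pushforward from a smooth divisor is the basic example of a spherical functor. So (a) and (b) present $\Db(Y)$ as the complement of a smooth divisor in a smooth and proper noncommutative variety, and (c) is a discrepancy formula. The integers $a_i$ are given in \eqref{eq:discrepancy}. Weak crepancy is a formal consequence of (a) and (b), cf.\ \cite[\S5]{KS25}; the content of the theorem is the structure of the kernel and of the Serre functor. A version for quasiprojective schemes is Theorem~\ref{thm:qp}, where we also show that the resolution changes nothing over the smooth locus.

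Our second result shows that the Gorenstein hypothesis cannot be weakened, and that a spherical object cannot take the place of $\Phi$ for any singularity other than a node.

\begin{theorem}\label{thm:converse}
Let $Y$ be a projective variety, let $\tD$ be a smooth, proper and idempotent complete category, and let $\sigma_*\colon\tD\to\Db(Y)$ be a localization up to direct summands.
\begin{enumerate}
\item If $\ker(\sigma_*)$ is classically generated by the image of a spherical functor, then $Y$ is Gorenstein.
\item If $\ker(\sigma_*)$ is classically generated by one $k$-spherical object with $k\ge1$, then $Y$ has exactly one singular point, and this point is a node. Moreover $k=2$ if $\dim(Y)$ is even, and $k=3$ if $\dim(Y)$ is odd.
\end{enumerate}
\end{theorem}

Part (b) is the converse of \cite[Theorem~1.1]{CGL} for projective varieties. It gives a positive answer to \cite[Question~1.6(b)]{CGL} for resolutions which are localizations up to direct summands.

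Theorem~\ref{thm:main} passes to semiorthogonal components. The next statement applies, for instance, to the Kuznetsov component of an arbitrarily singular cubic fourfold.

\begin{corollary}\label{cor:component}
Let $Y$ be as in Theorem~\ref{thm:main}, and let $\Db(Y)=\langle\sT,\sT'\rangle$ be a decomposition into admissible subcategories with $\sT'\subset\Dperf(Y)$. Then $\sT$ has a weakly crepant categorical resolution with properties \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:main}.
\end{corollary}

\begin{remark}
The closest earlier results concern specific singularities. Fietz \cite{Fie24} treats isolated $A_2$ points, where her kernel is generated by two $2$-spherical objects in even dimension and by one non-spherical object in odd dimension. Crossley \cite{Cro25} treats nodal curves, and relates the relative Serre functor to a spherical twist. Gerpe Vilas and Shuklin \cite{GS26} construct a weakly crepant localization for proper simple normal crossing varieties. When there are no triple intersections, they generate its kernel by spherical functors from the double loci, and they relate these to the relative Serre functor. Other constructions of weakly crepant resolutions are in \cite{Kuz08,Abu15,FK18}.
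\end{remark}

The proof of Theorem~\ref{thm:main} does not start from a resolution of $Y$. We embed $Y$ in a smooth variety and degenerate a resolution of $\cO_Y$ by MacPherson's graph construction \cite[\S18.1]{Ful98}. When written in terms of the d\'ecalage functor of Berthelot and Ogus \cite[\S6]{BMS18}, this degeneration preserves both the product and the Gorenstein duality. The result is a Gorenstein derived scheme over $\Aff^1$ with a $\mathbb G_m$-action, whose general fibre is $Y$. We define $\tD$ as its equivariant derived category modulo the perfect complexes supported on the special fibre. The components of the special fibre provide the spherical functors. To control the quotient we use grade restriction windows \cite{Tel00,HL15,BFK19}, in the spirit of Orlov's theorem on graded Gorenstein rings \cite{Orl09}. For hypersurfaces the construction is akin to the compactifications of Landau--Ginzburg models in \cite{FK18,Efi20,Cro25}.

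Our resolutions depend on choices and we make no claim of minimality. We also leave open the following problems, the first of which is raised in \cite{Fie24}.

\begin{question}
Which singularities have a resolution whose kernel is generated by finitely many spherical objects? Does Theorem~\ref{thm:converse}(b) hold for weakly crepant resolutions which are not assumed to be localizations?
\end{question}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the results we use on gluing, spherical functors and torus actions. In Section~\ref{sec:windows} we attach a geometric category to certain equivariant dg algebras and compute its Serre functor. In Section~\ref{sec:resolution} we construct such an algebra from $Y$, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:component}. Section~\ref{sec:converse} contains the proof of Theorem~\ref{thm:converse}, and does not depend on Sections~\ref{sec:windows} and~\ref{sec:resolution}.

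\subsection{Notations and conventions}
Schemes are of finite type over $\CC$, and varieties are integral. Triangulated categories and functors are dg enhanced, and all functors are derived. Semiorthogonal decompositions are not required to have admissible components. We write $\Hom^\bullet$ for the sum of all shifted $\Hom$ spaces. A category is proper if these sums are finite-dimensional, and smooth if its diagonal bimodule is perfect. To generate \emph{classically} means to generate using shifts, cones and direct summands. The superscript $\oplus$ denotes idempotent completion, and $\Dsg(Y)=\Db(Y)/\Dperf(Y)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Categorical resolutions}
A geometric category is smooth and proper, and its semiorthogonal components are again geometric. In the other direction we have Orlov's gluing theorem.

\begin{theorem}[{\cite[Theorem~4.15]{Orl16}}]\label{thm:orlov}
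A proper category with a finite semiorthogonal decomposition into geometric categories is geometric.
\end{theorem}

\begin{definition}
Let $\sT\subset\Db(Y)$ be admissible, and put $\sT^{\mathrm{perf}}=\sT\cap\Dperf(Y)$. A \emph{categorical resolution} of $\sT$ is a geometric category $\tD$ with functors $\sigma_*\colon\tD\to\sT$ and $\sigma^*\colon\sT^{\mathrm{perf}}\to\tD$, and an adjunction $\Hom(\sigma^*P,M)=\Hom(P,\sigma_*M)$ whose unit is an isomorphism. It is \emph{weakly crepant} if also $\Hom(M,\sigma^*P)=\Hom(\sigma_*M,P)$ functorially.

A functor $\sigma_*\colon\tD\to\sT$ is a \emph{localization} if $\tD/\ker(\sigma_*)\to\sT$ is an equivalence. It is a \emph{localization up to direct summands} if the latter functor is fully faithful and every object of $\sT$ is a summand of an object in its image.
\end{definition}

\subsection{Spherical functors}
An object $\cT$ of a proper category with Serre functor $\Serre$ is \emph{$k$-spherical} if $\Hom^\bullet(\cT,\cT)=\CC\oplus\CC[-k]$ and $\Serre\cT\simeq\cT[k]$. For a spherical functor $\Phi$, the adjoints $\Phi^R$ and $\Phi^L$ differ by an autoequivalence of the source \cite[Theorem~1.1]{AL17}. In both cases, therefore, the left and right orthogonals of the generated subcategory coincide.

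\begin{theorem}[{\cite[main theorem]{Bar20}}]\label{thm:barbacovi}
Let $\Phi_i\colon\sB_i\to\sC$, for $i=1,2$, be spherical functors with twists $T_i$. Let $\sB$ be the gluing of $\sB_1$ and $\sB_2$ along the bimodule $\RHom(\Phi_2(-),\Phi_1(-))$. Then $\Phi_1$ and $\Phi_2$ extend to a spherical functor $\sB\to\sC$ with twist $T_2\circ T_1$.
\end{theorem}

If $\sC$ is proper and the $\sB_i$ are geometric, then $\sB$ is proper, and hence geometric by Theorem~\ref{thm:orlov}.

\subsection{Torus actions and weights}\label{ssec:weights}
Let $G=\mathbb G_m$ act on $\Aff^1=\Spec\CC[t]$ so that the function $t$ has weight $-1$. Let $X$ be a smooth quasiprojective variety with trivial action, and let $Z$ be a smooth $G$-variety with an equivariant projective morphism to $X\times\Aff^1$. We write $q\colon Z\to X$ for the projection, $Z_0$ for the zero set of $t$, and $j$ for the inclusion of $Z\setminus Z_0$. The case $Z_0=Z$ is allowed.

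Let $F$ be a connected component of the fixed locus. For $M\in\Db_G(Z)$, the restriction $M|_F$ is a finite sum of weight parts $(M|_F)_k$. We denote by $\wt_F(M)$ the set of $k$ with $(M|_F)_k\ne0$. For a tuple of integers $w=(w_F)$, the notation $\wt(M)\ge w$ means that all elements of $\wt_F(M)$ are at least $w_F$, for every $F$. Other inequalities are read in the same way. The twist $M\langle k\rangle$ raises all weights by $k$. We define tuples $\alpha,\beta\ge0$ by
\[
\alpha_F=-\sum(\text{negative weights of }\Omega_Z|_F),\qquad
\beta_F=\sum(\text{positive weights of }\Omega_Z|_F),
\]
where weights are counted with multiplicity.

Each $F$ has two Bia\l ynicki-Birula strata $\pi\colon S_F^\pm\to F$, see \cite{BB73}. They are bundles of affine spaces, with fibre coordinates of positive weight for $S^+_F$ and of negative weight for $S_F^-$. The normal bundle $\cN$ of $S_F^+$ has positive weights along $F$ with sum $\alpha_F$, and that of $S_F^-$ has negative weights with sum $-\beta_F$. Since $Z$ is proper over $X\times\Aff^1$, we have
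\[
Z_0=\bigsqcup_F S_F^+,\qquad Z=\bigsqcup_F S_F^-.
\]
Using the weights of an equivariant ample line bundle, either family can be ordered so that each stratum is closed in the complement of the preceding ones.

We will use the graded Nakayama lemma in the following form. If $Q\in\Db_G(S_F^+)$ has $\wt_F(Q)\ge k$, then $\pi_*Q$ has weights $\ge k$ and $(\pi_*Q)_k=(Q|_F)_k$. The same holds on $S^-_F$ with the inequalities reversed.

\begin{lemma}[cf.\ \cite{Tel00}]\label{lem:teleman}
Let $U\subset Z$ be an invariant open set in which $S=S_F^\pm$ is closed, and let $Q\in\Db_G(U)$. Then $\mathrm H^\bullet_S(U,Q)^G=0$ if $S=S_F^+$ and $\wt_F(Q)>-\alpha_F$, and also if $S=S_F^-$ and $\wt_F(Q)<\beta_F$.
\end{lemma}

\begin{proof}
Filter local cohomology by the order of the pole. Up to shift, the graded pieces are the cohomology of $Q|_S\otimes\mathrm{Sym}^n\cN\otimes\det\cN$. By Nakayama, their weights are positive in the first case and negative in the second.
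\end{proof}

The $S_F^+$ form a Kempf--Ness stratification of $Z_0$. We need the following part of the window theorem for smooth varieties. Our weights are opposite to those of the reference.

\begin{theorem}[{\cite[Theorem~2.10]{HL15}}]\label{thm:HL}
For every tuple $w$ and every $M\in\Db_G(Z)$, there is an exact triangle $Q\to M\to M_1$ such that $Q$ is supported on $Z_0$, $\wt(Q)<w+\alpha$ and $\wt(M_1)\ge w$.
\end{theorem}

\subsection{Equivariant dg algebras}
By a \emph{dg algebra on $Z$} we mean an equivariant sheaf $\cA$ of graded commutative dg $\cO_Z$-algebras which is a finite complex of vector bundles in nonpositive degrees, with $\cA^0=\cO_Z$. We put $\oA=\cA/\cO_Z$.

Let $\Db(\cA)$ be the derived category of equivariant $\cA$-modules with bounded coherent cohomology. It has a t-structure whose heart consists of the equivariant coherent $\mathcal H^0(\cA)$-modules. A module is \emph{perfect} if, locally on $Z$, it lies in the subcategory classically generated by $\cA$. Weights, unadorned tensor products and the dual $M^\vee=\sHom_{\cO_Z}(M,\cO_Z)$ always refer to the underlying complex. Since $Z$ is smooth, $M\mapsto M^\vee$ is a duality of $\Db(\cA)$, and it changes the sign of the weights.

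For $M\in\Db(\cA)$, put $M^{(0)}=M$ and define modules $M^{(n)}$ by the triangles
\begin{equation}\label{eq:bar}
M^{(n+1)}\to\cA\otimes M^{(n)}\to M^{(n)}.
\end{equation}
The unit of $\cA$ splits these triangles over $\cO_Z$, so the complex underlying $M^{(n)}$ is $\oA^{\otimes n}\otimes M$. In particular, its top cohomological degree tends to $-\infty$.

\begin{lemma}\label{lem:localization}
Let $V\subset U\subset Z$ be invariant open sets. Then the restriction $\Db(\cA|_U)\to\Db(\cA|_V)$ is a localization.
\end{lemma}

\begin{proof}
This holds for bounded modules with quasicoherent cohomology, because pushforward is a fully faithful right adjoint. For full faithfulness it is thus enough to show the following: if $N$ is such a module supported on $U\setminus V$, then any morphism to $N$ from an object $M\in\Db(\cA|_U)$ factors through an object of $\Db(\cA|_U)$ supported on $U\setminus V$. The class of $N$ with this property is closed under shifts and extensions. It contains every sheaf, since a sheaf is the union of its equivariant coherent subsheaves and $\Hom(M,-[i])$ commutes with such unions by \eqref{eq:bar}. It follows that the essential image is a triangulated subcategory. It is everything, because equivariant coherent sheaves extend from $V$ to $U$.
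\end{proof}

\section{Windows for Gorenstein dg algebras}\label{sec:windows}

We keep the notation of Section~\ref{ssec:weights}.

\begin{definition}\label{def:pair}
Let $\cA$ be a dg algebra on $Z$ and let $c\ge1$. We call $(Z,\cA)$ a \emph{positive pair of level $c$} if:
\begin{enumerate}[label=(P\arabic*)]
\item for every fixed component $F$, either $\cA|_F\simeq0$ or $\wt_F(\oA)>0$;
\item $Z$ is covered by invariant open sets on which $\cA^\vee\simeq\cA\langle-c\rangle[-c]$ as equivariant $\cA$-modules.
\end{enumerate}
We denote by $\sP\subset\Db(\cA)$ the category of perfect modules supported on $Z_0$, and set
\[
\sQ=\sQ(Z,\cA)=\Db(\cA)/\sP .
\]
\end{definition}

Fix a positive pair, and put $\ell=\alpha+c$. If $\cA|_F\simeq0$, then all modules vanish along $F$ and all weight conditions at $F$ are empty. We call the other components \emph{relevant}. At a point $z$ of a relevant component, the cohomology of $\cA|_z$ has weights in $[0,c]$, and its parts of weight $0$ and $c$ are one-dimensional. By (P2), the dual of a perfect module is perfect.

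\subsection{The window}

\begin{lemma}\label{lem:key}
Let $M,N\in\Db(\cA)$ satisfy $\wt(M)<w+\ell$ and $\wt(N)\ge w$. If $M$ or $N$ is perfect, then $\Hom^\bullet(M,N)=\Hom^\bullet(j^*M,j^*N)$.
\end{lemma}

\begin{proof}
Suppose that $M$ is perfect. Then $\sHom_\cA(M,N)\in\Db_G(Z)$, and by Lemma~\ref{lem:teleman} it suffices to show that its weights are $>-\alpha$. We check this at a point $z$ of a relevant component $F$. Put $A=\cA|_z$.

Let $k$ be the lowest weight of $M|_z$, and let $V_k$ be the cohomology in that weight. The cone of $A\otimes V_k\to M|_z$ has weights $>k$, and so does its tensor product over $A$ with $\CC$. Thus passing to the cone lowers the finite number $\dim \mathrm H^\bullet(M|_z\otimes_A\CC)$. Repeating this, we write $M|_z$ as a finite extension of modules $A\otimes V_k$ with distinct $k$. If $g$ is the largest $k$ that occurs, then the weight $g+c$ appears in exactly one of these modules, so it is a weight of $M|_z$. Hence $g<w_F+\alpha_F$. Now $\RHom_A(M|_z,N|_z)$ is an extension of the complexes $V_k^\vee\otimes N|_z$, whose weights are at least $w_F-g>-\alpha_F$.

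If $N$ is perfect, apply the first case to $N^\vee$ and $M^\vee$, with $1-w-\ell$ in place of $w$.
\end{proof}

\begin{lemma}\label{lem:truncation}
For every tuple $w$ and every $M\in\Db(\cA)$, there are exact triangles
\begin{align*}
P'\to M\to M',&\qquad P'\in\sP,\quad \wt(P')<w+\ell,\quad \wt(M')\ge w,\\
M''\to M\to P'',&\qquad P''\in\sP,\quad \wt(M'')<w+\ell,\quad \wt(P'')\ge w.
\end{align*}
\end{lemma}

\begin{proof}
The second triangle is the dual of the first one for $M^\vee$ and $1-w-\ell$. For the first, choose $n\ge0$ with $\wt(M)\ge w-n$ and use induction on $n$. If $n=0$, take $P'=0$.

If $n>0$, let $Q\to M\to M_1$ be the triangle of Theorem~\ref{thm:HL} for the underlying complex. Then $w-n\le\wt(Q)<w+\alpha$. So $\cA\otimes Q$ lies in $\sP$ and has weights $<w+\ell$. Let $M_2$ be the cone of the induced map of modules $\cA\otimes Q\to M$. The octahedral axiom gives a triangle of complexes
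\[
\oA\otimes Q\to M_1\to M_2,
\]
so $\wt(M_2)\ge w-n+1$ by (P1). The induction hypothesis gives a map $M_2\to M'$, and the composition $M\to M'$ has the required properties.
\end{proof}

Let $\sW_w\subset\Db(\cA)$ be the subcategory defined by $w\le\wt(M)<w+\ell$. Let $\sP_{\ge w}$ and $\sP_{<w+\ell}$ be the subcategories of $\sP$ defined by the indicated weight conditions.

\begin{proposition}\label{prop:window}
Let $M,N\in\Db(\cA)$.
\begin{enumerate}
\item If $\wt(M)<w+\ell$ and $\wt(N)\ge w$, then $\Hom(M,N)=\Hom_\sQ(M,N)$.
\item We have $\Db(\cA)=\langle\sP_{\ge w},\sW_w,\sP_{<w+\ell}\rangle$, and $\sW_w\to\sQ$ is an equivalence.
\item If $M$ or $N$ is perfect, then $j^*\colon\Hom_\sQ(M,N)\to\Hom(j^*M,j^*N)$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:truncation}, any $P\in\sP$ fits in a triangle $P_1\to P\to P_2$ with $P_1\in\sP_{<w+\ell}$ and $P_2\in\sP_{\ge w}$. Lemma~\ref{lem:key} gives $\Hom^\bullet(M,P_2)=0$ and $\Hom^\bullet(P_1,N)=0$. In particular, any map $M\to P$ factors through $P_1$. Now $\Hom_\sQ(M,N)$ is the colimit of $\Hom(\widehat M,N)$ over the maps $\widehat M\to M$ with cone in $\sP$. Those with cone in $\sP_{<w+\ell}$ are cofinal, and for them $\Hom(\widehat M,N)=\Hom(M,N)$.

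(b) Semiorthogonality follows from Lemma~\ref{lem:key}. Apply the first triangle of Lemma~\ref{lem:truncation} to $M$, and then the second one to $M'$. The resulting module $(M')''$ has weights $<w+\ell$. It also has weights $\ge w$, because the other two terms of its triangle do. This gives the decomposition, and shows that $\sW_w\to\sQ$ is essentially surjective. It is fully faithful by (a).

(c) By (b), every module is isomorphic in $\sQ$ to its component in $\sW_w$, and this component is perfect if the module is. So we may assume $M,N\in\sW_w$, and apply (a) and Lemma~\ref{lem:key}.
\end{proof}

\subsection{Geometricity}
So far we have used the strata $S_F^+$. We now turn to the strata $S_F^-$, which cover all of $Z$. For $S$ closed in $U$, we write $\Hom_S^\bullet$ for morphisms with support in $S$, that is, for the cohomology of the fibre of the restriction map on $\RHom$ from $U$ to $U\setminus S$.

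\begin{lemma}\label{lem:bar}
Let $S=S_F^-$ be closed in an invariant open set $U$, and let $M,N\in\Db(\cA|_U)$ with $\wt_F(M)\ge k$.
\begin{enumerate}
\item If $\wt_F(N)<k+\beta_F$, then $\Hom^\bullet_S(M,N)=0$.
\item If $\wt_F(N)\le k+\beta_F$, then the forgetful functor to $\Db_G(U)$ is bijective on $\Hom^\bullet_S(M,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), we have $\wt_F(M^{(n)})\ge k+n$. In case (a), Lemma~\ref{lem:teleman} gives $\Hom^\bullet_S(\cA\otimes M^{(n)},N)=0$ for all $n$. By \eqref{eq:bar} we get $\Hom^i_S(M,N)=\Hom_S^{i-n}(M^{(n)},N)$, which vanishes for $n\gg0$ for degree reasons. For (b), apply (a) to $M^{(1)}$ and use \eqref{eq:bar}.
\end{proof}

\begin{corollary}\label{cor:proper}
Let $M,N\in\Db(\cA)$.
\begin{enumerate}
\item If $\wt(M)\ge w$ and $\wt(N)<w+\beta$, then $\Hom^\bullet(M,N)=0$.
\item If $X$ is projective or affine, then $\Hom^\bullet(M,N)$ is a finitely generated $\cO(X)$-module.
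\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma~\ref{lem:bar}(a) to each stratum in turn. For (b), note that $\Hom^\bullet(M^{(n)},N)=0$ for $n\gg0$ by (a). Hence $\RHom(M,N)$ is a finite extension of complexes $\mathrm R\Gamma(Z,Q)^G$ with $Q\in\Db_G(Z)$. Since $Z$ is proper over $X\times\Aff^1$ and $t$ has nonzero weight, $(q_*Q)^G$ lies in $\Db(X)$.
\end{proof}

Fix an integer $n$ which is at least $\ell_F$ and $\beta_F$ for all $F$. Let $\sV\subset\Db(\cA)$ be the subcategory defined by $-n\le\wt(M)\le n$.

\begin{proposition}\label{prop:sod}
The category $\sV$ has a finite semiorthogonal decomposition in which each component is equivalent to $\Db(F)$ for a relevant component $F$.
\end{proposition}

\begin{proof}
Let $U$ be an open union of strata, and let $i\colon S=S_F^-\to U$ be a closed stratum. Define $\sV(U)$ by imposing the same bounds at the fixed components contained in $U$. It suffices to decompose $\sV(U)$ into $\sV(U\setminus S)$ and copies of $\Db(F)$. If $F$ is not relevant, then the support of $\cA$, being closed and invariant, misses $S$, and $\sV(U)=\sV(U\setminus S)$. So assume that $F$ is relevant.

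\emph{Step 1.} The complex $\oA^\vee|_S$ has negative weights along $F$, so by Nakayama it has no invariant cohomology. Hence $\cO_S\to\cA|_S$ splits, and $\mathcal H^0(\cA|_S)=\cO_S$. Thus $i_*\cO_S$ is an $\cA$-algebra, and we obtain functors
\[
\Psi_k\colon\Db(F)\to\Db(\cA|_U),\qquad V\mapsto i_*\pi^*V\langle k\rangle .
\]
By the Koszul resolution, $\wt_F(\Psi_kV)\subset[k,k+\beta_F]$.

\emph{Step 2.} Let $N$ be a module with $\wt_F(N)\le k+\beta_F$. Then $i^!N=i^*N\otimes\det\cN[-\codim S]$ has weights $\le k$. Lemma~\ref{lem:bar}(b) and Nakayama give
\[
\Hom(\Psi_kV,N)=\Hom_F\big(V,(\pi_*i^!N)_k\big)=\Hom_F\big(V,(i^!N|_F)_k\big).
\]
So on such modules $\Psi_k$ has the right adjoint $N\mapsto(i^!N|_F)_k$, which kills exactly those $N$ with $\wt_F(N)<k+\beta_F$. The unit is an isomorphism. Indeed, the cone of $\pi^*V\langle k\rangle\to i^!i_*\pi^*V\langle k\rangle$ is an extension of the complexes $\pi^*V\langle k\rangle\otimes\bigwedge^m\cN[-m]$ with $m\ge1$, and these have weights $<k$.

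Therefore $\Psi_k$ is fully faithful, and the cone of the counit at $N$ has weights $<k+\beta_F$ along $F$. This cone agrees with $N$ on $U\setminus S$, and also in weights $<k$ along $F$. We conclude that
\[
\sV(U)=\langle\sC,\Psi_{-n}\Db(F),\dots,\Psi_{n-\beta_F}\Db(F)\rangle,
\]
where $\sC\subset\sV(U)$ is defined by $\wt_F<-n+\beta_F$.

\emph{Step 3.} The restriction $\sC\to\sV(U\setminus S)$ is fully faithful by Lemma~\ref{lem:bar}(a). Given an object of $\sV(U\setminus S)$, extend it to $M\in\Db(\cA|_U)$ by Lemma~\ref{lem:localization}. Lowering the top weight of $M^\vee$ repeatedly as in Step~2, we may assume $\wt_F(M)\ge-n$. Then we lower the top weight of $M$, using only $\Psi_k$ with $k\ge-n$, until $M\in\sC$. So the restriction is essentially surjective.
\end{proof}

\begin{corollary}\label{cor:geometric}
The category $\sQ$ is equivalent to a semiorthogonal component of $\sV$. If $X$ is projective, then $\sQ$ is geometric.
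\end{corollary}

\begin{proof}
Take $w=0$ and $M\in\sV$ in Lemma~\ref{lem:truncation}. The weights of a term of a triangle occur among those of the other two, so all terms of both triangles lie in $\sV$. Hence the decomposition of Proposition~\ref{prop:window}(b) restricts to $\sV$, with middle component $\sW_0\simeq\sQ$. If $X$ is projective, then each $F$ is smooth and projective, and $\sV$ is proper by Corollary~\ref{cor:proper}(b). So $\sV$ is geometric by Proposition~\ref{prop:sod} and Theorem~\ref{thm:orlov}.
\end{proof}

\subsection{The Serre functor}

\begin{proposition}\label{prop:serre}
If $X$ is projective, then the Serre functor of $\sQ$ is
\[
M\mapsto M\otimes_\cA\cA^\vee\otimes\omega_Z[\dim Z-1].
\]
\end{proposition}

\begin{proof}
Put $\nu M=M\otimes_\cA\cA^\vee\otimes\omega_Z[\dim Z]$. By (P2), this is an autoequivalence of $\Db(\cA)$ which preserves $\sP$. It shifts weights by $-c+\beta-\alpha=\beta-\ell$.

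For $P\in\sP$, the complex $\sHom_\cA(M,P)$ is dual to $M\otimes_\cA P^\vee=\sHom_\cA(P,M\otimes_\cA\cA^\vee)$. Both lie in $\Db_G(Z)$ and are supported on $Z_0$, which is proper. Serre duality on $Z$ thus gives a functorial isomorphism
\begin{equation}\label{eq:serreP}
\Hom(M,P)^\vee=\Hom(P,\nu M).
\end{equation}

Now let $M,N\in\sW_0$. Lemma~\ref{lem:truncation} with $w=-\ell$ gives a triangle $N''\to N\to P$ with $P\in\sP_{\ge-\ell}$ and $\wt(N'')<0$. It is functorial in $N$ by Lemma~\ref{lem:key}. We have $-\ell\le\wt(\nu M)<\beta$, so Corollary~\ref{cor:proper}(a) gives $\Hom^\bullet(M,N'')=0$ and $\Hom^\bullet(N,\nu M)=0$. Together with \eqref{eq:serreP}, this yields
\[
\Hom(M,N)^\vee=\Hom(M,P)^\vee=\Hom(P,\nu M)=\Hom(N'',\nu M[-1]).
\]
By Proposition~\ref{prop:window}(a), the first term is $\Hom_\sQ(M,N)^\vee$ and the last is $\Hom_\sQ(N,\nu M[-1])$.
\end{proof}

\section{Categorical resolutions of Gorenstein schemes}\label{sec:resolution}

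Let $Y$ be a Gorenstein closed subscheme of pure codimension $c\ge1$ in a smooth quasiprojective variety $X$. Adjoining vector bundles to kill cycles, we obtain a commutative dg algebra resolution of $\cO_Y$ by vector bundles, with $\cO_X$ in degree zero. Let $\cR$ be its truncation $\tau^{\ge-c}$, which is a quotient dg algebra. Since $\cO_Y$ has projective dimension $c$, this is again a resolution of $\cO_Y$ by vector bundles. We identify $\cR$-modules with complexes on $Y$. Then
\begin{equation}\label{eq:Rdual}
\cR^\vee\simeq\omega_Y\otimes\omega_X^{-1}[-c].
\end{equation}

\subsection{The degeneration}

\begin{proposition}\label{prop:pair}
There is a positive pair $(Z,\cA)$ of level $c$ with the following properties.
\begin{enumerate}
\item The morphism $Z\to X\times\Aff^1$ is an isomorphism over $t\ne0$, and the irreducible components $E_1,\dots,E_r$ of $Z_0$ are smooth divisors.
\item There is a map of dg algebras $q^*\cR\to\cA$ which is an isomorphism over $t\ne0$.
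\item Put $p^*P=\cA\otimes_{q^*\cR}q^*P$ for $P\in\Dperf(Y)$. Then
\[
\cA^\vee\simeq p^*(\omega_Y\otimes\omega_X^{-1})\otimes\cO_Z(-c\dv(t))[-c].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Write $\partial$ for the differential of $\cR$. On $X\times\Aff^1$, consider the equivariant vector bundles
\[
L^i=t^i\cR^i[t]\subset\cR^i[t,t^{-1}],\qquad -c\le i\le0 .
\]
Over $t\ne0$, the graphs of the maps $\partial\colon L^i\to L^{i+1}$ define an equivariant section of the fibre product of the Grassmann bundles $\mathrm{Gr}(\operatorname{rk}L^i,L^i\oplus L^{i+1})$, for $-c\le i\le -1$. Let $Z'$ be the closure of its image. Let $Z\to Z'$ be obtained by functorial resolution followed by functorial principalization of the ideal $(t)$, see \cite[Chapter~3]{Kol07}. This morphism is projective and equivariant, and it is an isomorphism where $t\colon Z'\to\Aff^1$ is smooth. Property (a) holds. We keep the notation $L^i$ for the pullbacks to $Z$.

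For a finite complex of vector bundles $K$ on $Z$, define subcomplexes $\eta K\subset\eta'K$ of $K[t^{-1}]$ by
\[
(\eta K)^i=\{x\in t^iK^i\mid\partial x\in t^{i+1}K^{i+1}\},\qquad
(\eta'K)^i=t^iK^i+\partial(t^{i-1}K^{i-1}).
\]
Set $\cA=\eta(q^*\cR)$. By the Leibniz rule, this is a dg subalgebra of $q^*\cR[t^{-1}]$. It contains $q^*\cR$, and $\cA^0=\cO_Z$. This gives (b). For $i<0$, the map $x\mapsto(x,\partial x)$ identifies $\cA^i$ with the saturated subsheaf of $L^i\oplus L^{i+1}$ which extends the graph. This is the pullback of the tautological bundle, so
\begin{equation}\label{eq:subbundle}
(1,\partial)\colon\cA^i\to L^i\oplus L^{i+1}\quad\text{is the inclusion of a subbundle.}
\end{equation}

\emph{Step 2: positivity.} Let $z$ be a point of a fixed component $F$. The fibre $L^i|_z$ has weight $-i$. By \eqref{eq:subbundle}, the weights of $\cA^i|_z$ are positive for $i\le-2$, and lie in $\{0,1\}$ for $i=-1$. Moreover, $\partial$ embeds the weight zero part of $\cA^{-1}|_z$ in $\cA^0|_z=\CC$. The dimension of this part is constant along $F$. If it is zero, then $\wt_F(\oA)>0$. Otherwise $1$ is a boundary in $\cA|_z$ for all $z\in F$, and $\cA|_F\simeq0$. This proves (P1).

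\emph{Step 3: duality.} We use three facts about $\eta$.

First, $\eta$ preserves quasi-isomorphisms, because $\mathcal H^i(\eta K)$ is isomorphic to the quotient of $\mathcal H^i(K)$ by the kernel of $t$ \cite[Lemma~6.4]{BMS18}.

Second, the inclusion $\eta K\subset\eta'K$ is a quasi-isomorphism. Indeed, let $x\in t^iK^i$ and $y\in t^{i-1}K^{i-1}$ be such that $x+\partial y$ is a cycle of the quotient. Then $\partial x\in t^{i+1}K^{i+1}$, so $x\in\eta K$, and the cycle is the boundary of $y$.

Third, $\cA^\vee=\eta'(q^*\cR^\vee)$ inside $q^*\cR^\vee[t^{-1}]$. Indeed, the dual of the map \eqref{eq:subbundle} is surjective, which says that $(\cA^i)^\vee=(L^i)^\vee+\partial^\vee(L^{i+1})^\vee$.

Since $Y$ is Gorenstein, locally on $X$ there is a section $\tau$ of $(\cR^{-c})^\vee$ such that the map $\cR[-c]\to\cR^\vee$ given by $a\mapsto a\tau$ is a quasi-isomorphism. Over such an open set, the composition
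\[
t^c\cA[-c]=\eta(q^*\cR[-c])\to\eta(q^*\cR^\vee)\subset\eta'(q^*\cR^\vee)=\cA^\vee
\]
is a quasi-isomorphism by the three facts. It is again given by $a\mapsto a\tau$, so it is $\cA$-linear and equivariant. As $t^c\cA\simeq\cA\langle-c\rangle$, this proves (P2).

Finally, $\cA\subset t^{-c}q^*\cR$, so there is a global inclusion of $q^*\cR$-modules $t^cq^*\cR^\vee\subset\cA^\vee$. It induces a map $\cA\otimes_{q^*\cR}t^cq^*\cR^\vee\to\cA^\vee$, which locally is the quasi-isomorphism above. Together with \eqref{eq:Rdual}, this gives (c).
\end{proof}

Step~3 can be seen as a version in families of the theorem of Avramov and Golod \cite{AG71} that the Koszul homology of a Gorenstein local ring satisfies Poincar\'e duality.

\begin{example}
If $Y$ is the zero scheme of a function $f$, then $Z'$ is the blow-up of $X\times\Aff^1$ along the ideal $(f,t)$. The algebra $\cA$ is the Koszul complex of $f/t$ where this function is regular, and it is acyclic elsewhere.
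\end{example}

\subsection{Computation of the kernel}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $Y$ with positive codimension in a projective space $X$, and let $(Z,\cA)$ be as in Proposition~\ref{prop:pair}. Set
\[
\tD=\sQ(Z,\cA).
\]
This category is geometric by Corollary~\ref{cor:geometric}, and $P\in\Dperf(Y)$ acts on it by $-\otimes_\cA p^*P$.

\emph{The resolution.} The group $G$ acts freely on $Z\setminus Z_0$ with quotient $X$, and $j^*\cA$ descends to $\cR$. So $j^*$ is a functor $\Db(\cA)\to\Db(Y)$. It is a localization by Lemma~\ref{lem:localization}, and it kills $\sP$. Hence it induces a localization $\sigma_*\colon\tD\to\Db(Y)$, which proves (b).

For $P\in\Dperf(Y)$, let $\sigma^*P$ be the image in $\tD$ of the perfect module $p^*P$. Then $\sigma_*\sigma^*P=P$. By Proposition~\ref{prop:window}(c), the functor $\sigma_*$ induces bijections
\[
\Hom(\sigma^*P,M)=\Hom(P,\sigma_*M),\qquad\Hom(M,\sigma^*P)=\Hom(\sigma_*M,P)
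\]
for all $M\in\tD$. So we have a weakly crepant categorical resolution.

\emph{The spherical functors.} Let $e\colon E\to Z$ be the inclusion of one of the divisors $E_i$. It is smooth, invariant and projective over $X\times\Aff^1$, and $t$ vanishes on it. Conditions (P1) and (P2) are inherited by $(E,\cA|_E)$. Hence
\[
\sB_i=\sQ(E,\cA|_E),
\]
which is the quotient of $\Db(\cA|_E)$ by all perfect modules, is geometric by Corollary~\ref{cor:geometric}.

The functor $e_*\colon\Db(\cA|_E)\to\Db(\cA)$ has adjoints $e^*$ and $e^!=e^*(-)\otimes\cO_E(E)[-1]$. The standard triangles for a Cartier divisor are linear over $Z$, so they also hold for $\cA$-modules:
\[
e_*e^!\to\id\to-\otimes\cO_Z(E),\qquad \id\to e^!e_*\to-\otimes\cO_E(E)[-1].
\]
The functors $e^*$ and $e^!$ preserve perfect modules. The functor $e_*$ sends perfect modules to $\sP$, since $e_*(\cA|_E)=\cone(\cA(-E)\to\cA)$. Thus the three functors, their adjunctions and the two triangles descend to the quotients. We obtain spherical functors
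\[
\Phi_i\colon\sB_i\to\tD\qquad\text{with twists}\qquad T_i=-\otimes\cO_Z(E_i).
\]
These twists commute. Applying Theorem~\ref{thm:barbacovi} repeatedly, we glue the $\Phi_i$ to a spherical functor $\Phi\colon\sB\to\tD$ with geometric source and with twist $T_1\circ\dots\circ T_r$.

\emph{The kernel.} The objects of $\ker(\sigma_*)$ are the modules supported on $Z_0$. In particular, the kernel contains the image of each $\Phi_i$, and hence that of $\Phi$. Conversely, a module supported on $Z_0$ is a finite extension of shifts of its cohomology sheaves. Each of these is annihilated by a product of ideals of the $E_i$. So it has a finite equivariant filtration in which every quotient is a coherent $\mathcal H^0(\cA|_{E_i})$-module for some $i$. Such a quotient lies in the image of $\Phi_i$. This proves (a).

\emph{The Serre functor.} The form $dt$ has the same weight as $t$, so there is an equivariant isomorphism $\omega_Z\simeq q^*\omega_X\otimes\cO_Z(K_{Z/X\times\Aff^1}-\dv(t))$. The relative canonical divisor is supported on $Z_0$, and we define the integers $a_i$ by
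\begin{equation}\label{eq:discrepancy}
K_{Z/X\times\Aff^1}-(c+1)\dv(t)=\sum_ia_iE_i .
\end{equation}
Since $\dim Z-1-c=d$, Proposition~\ref{prop:pair}(c) gives
\[
\cA^\vee\otimes\omega_Z[\dim Z-1]\simeq p^*\omega_Y\otimes\cO_Z\Big(\sum_ia_iE_i\Big)[d].
\]
Now (c) follows from Proposition~\ref{prop:serre}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:component}]
Let $\iota$ be the inclusion of $\sT'$. The functor $\sigma^*\iota$ is fully faithful and has the right adjoint $\iota^!\sigma_*$. So $\widetilde\sT=(\sigma^*\sT')^\perp$ is a semiorthogonal component of $\tD$, and is geometric. By adjunction, it consists of the $M$ with $\sigma_*M\in\sT$. It therefore contains $\sigma^*\sT^{\mathrm{perf}}$ and $\ker(\sigma_*)$. Hence it is a weakly crepant resolution of $\sT$, and $\widetilde\sT/\ker(\sigma_*)\simeq\sT$. The twist of $\Phi$ and its inverse do not change $\sigma_*M$, so they preserve $\widetilde\sT$. Thus $\Phi$ is still spherical as a functor to $\widetilde\sT$.
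\end{proof}

\subsection{The quasiprojective case}
If $X$ is only quasiprojective, then Theorem~\ref{thm:orlov} is not available, and we do not claim that $\tD$ embeds in the derived category of a single smooth variety. Instead we obtain categories which are smooth, and proper over the base. For an open set $U\subset X$, let $\tD_U$ and $\sB_U$ be the categories constructed from the restriction of $(Z,\cA)$ over $U$.

\begin{theorem}\label{thm:qp}
Let $Y\subset X$ be as at the beginning of this section, and let $U\subset X$ be open. Then $\sigma_*\colon\tD_U\to\Db(Y\cap U)$ is a localization, and $\sigma^*$ is its left and right adjoint on perfect complexes. The kernel is generated by the image of a spherical functor $\sB_U\to\tD_U$. Moreover:
\begin{enumerate}
\item the categories $\tD_U$ and $\sB_U$ are smooth;
\item if $U$ is affine, then their spaces $\Hom^\bullet$ are finitely generated over $\cO(U)$;
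\item if $Y\cap U$ is smooth, then $\sigma_*$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $U=X$. In Section~\ref{ssec:proof}, projectivity was used only for geometricity and for the Serre functor, so the first assertions hold. Part (b) follows from Corollary~\ref{cor:proper}(b) and Proposition~\ref{prop:window}(b).

(a) A gluing is smooth if and only if both components are smooth and the gluing bimodule is perfect \cite[Theorem~3.24]{LS14}. Between smooth categories, a bimodule represented by a functor is perfect. This applies to the bimodule of Theorem~\ref{thm:barbacovi}. By Corollary~\ref{cor:geometric}, it remains to show that $\sV$ is smooth for any positive pair. For this it suffices that the functors $\Psi_k$ of Proposition~\ref{prop:sod} have left adjoints. For $Q$ an equivariant perfect complex we have
\[
\RHom(\cA\otimes Q,\Psi_kV)=\mathrm R\Gamma\big(F,(\pi_*i^*Q^\vee)_{-k}\otimes V\big),
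\]
and $(\pi_*i^*Q^\vee)_{-k}\in\Db(F)$. So this functor of $V$ is corepresentable. For any module $M$, the functor $\RHom(M^{(m)},\Psi_k(-))$ vanishes for $m\gg0$ by Lemma~\ref{lem:bar}(a). By \eqref{eq:bar}, the functor $\RHom(M,\Psi_k(-))$ is corepresentable.

(c) Let $I$ be the ideal of $Y$. The graph of $L^{-1}\to L^0$ extends to a subbundle on $Z$, so the ideal $(I,t)\cO_Z$ is invertible. At a point where $t$ does not generate it, we have $t\in I\cO_Z$. Then $1$ is a boundary in $\cA$, and $\cA$ is acyclic. Hence $\cA$ is supported over the deformation space $D=\Spec_X\cO_X[t,I/t]$.

Locally along $Y$, the complex $\cR$ is the sum of a split acyclic complex and of the Koszul complex on coordinates $x_1,\dots,x_c$ defining $Y$. The functions $x_i/t$ are regular on $D$, so all the graphs extend over $D$. As $t$ is smooth on $D$, the variety $Z$ agrees with $D$ there. The algebra $\cA$ is quasi-isomorphic to the Koszul complex on the $x_i/t$, that is, to $\cO_{Y\times\Aff^1}$. Every object of $\Db(\cA)$ is therefore perfect, and $\ker(\sigma_*)=0$.
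\end{proof}

\section{Characterization of Gorenstein and nodal singularities}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}. Let $Y$, $\tD$ and $\sigma_*$ be as in its statement, put $\sK=\ker(\sigma_*)$, and let $\Serre$ be the Serre functor of $\tD$. Under either hypothesis of the theorem, the two orthogonals of $\sK$ coincide. We write
\[
\sE={}^\perp\sK=\sK^\perp .
\]
Since $\Serre({}^\perp\sK)=\sK^\perp$, the Serre functor preserves $\sE$.

\subsection{The kernel and the singularity category}
The first lemma proves Theorem~\ref{thm:converse}(a). Its argument follows \cite[\S5]{KS25}.

\begin{lemma}\label{lem:gorenstein}
The functor $\sigma_*$ restricts to an equivalence $\sE\simeq\Dperf(Y)$, and $Y$ is Gorenstein.
\end{lemma}

\begin{proof}
For $Q\in\sE$ and $M\in\tD$, the functor $\sigma_*$ is bijective on $\Hom(Q,M)$ and on $\Hom(M,Q)$. Every object of $\Db(Y)$ is a summand of some $\sigma_*M$. So $\Hom^\bullet(\sigma_*Q,-)$ takes finite-dimensional values on $\Db(Y)$, and $\sigma_*Q$ is perfect.

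Conversely, let $P$ be perfect. The category $\tD$ is saturated \cite{BV03}, so $\Hom(P,\sigma_*(-))$ is corepresented by an object $Q$, which lies in ${}^\perp\sK$. The resulting map $P\to\sigma_*Q$ induces a bijection on $\Hom(-,\sigma_*M)$ for all $M$, so it is an isomorphism.

Let $\omega_Y^\bullet$ be the dualizing complex. By Serre duality, $\Hom^\bullet(\sigma_*(-),\omega_Y^\bullet)$ is finite-dimensional, and the dual argument gives $\omega_Y^\bullet\simeq\sigma_*Q$ with $Q\in\sK^\perp=\sE$. Thus $\omega^\bullet_Y$ is perfect, and $Y$ is Gorenstein.
\end{proof}

Next we recover the singularity category from the kernel. Related uses of Koszul duality appear in \cite{KY16,Efi17}. We write $\Dfd(\Lambda)$ for the category of modules with finite-dimensional total cohomology over a dg algebra $\Lambda$.

\begin{proposition}\label{prop:sg}
Suppose that $\cT$ classically generates $\sK$, and put $\Lambda=\RHom(\cT,\cT)$. Then there is a fully faithful exact functor
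\[
\Dsg(Y)\to\big(\Dfd(\Lambda)/\Dperf(\Lambda)\big)^\oplus .
\]
\end{proposition}

\begin{proof}
The functor $H=\RHom(\cT,-)\colon\tD\to\Dfd(\Lambda)$ kills $\sE$. We claim that it is fully faithful on $\tD/\sE$.

Let $M,N\in\tD$. In the category of all dg modules over $\tD$, consider the triangle $H(M)\otimes_\Lambda\cT\to M\to M'$. By adjunction, applying $\Hom(-,N)$ to the first arrow gives the map
\begin{equation}\label{eq:H}
H\colon\Hom(M,N)\to\Hom_\Lambda(HM,HN).
\end{equation}
By the localization theorem \cite{Nee92}, we have $\Hom(L,M')=\Hom_{\tD/\sK}(L,M)$ for all $L\in\tD$. Serre duality extends to arbitrary modules in the first argument, so
\[
\Hom(M'[i],N)=\Hom(\Serre^{-1}N,M'[i])^\vee=\Hom_Y(\sigma_*\Serre^{-1}N,\sigma_*M[i])^\vee .
\]
Hence there is an integer $m$, depending only on $M$, such that \eqref{eq:H} is bijective whenever $\sigma_*\Serre^{-1}N$ has cohomology in degrees $\le-m$.

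For arbitrary $N$, choose a perfect complex mapping to $\sigma_*\Serre^{-1}N$ with cone in degrees $\le-m$. By Lemma~\ref{lem:gorenstein}, this map lifts to $Q\to\Serre^{-1}N$ with $Q\in\sE$. Put $N'=\cone(\Serre Q\to N)$. Then $N\to N'$ is invertible in $\tD/\sE$, and \eqref{eq:H} is bijective for $N'$. Such maps are therefore cofinal in the colimit which computes $\Hom_{\tD/\sE}(M,N)$. This proves the claim.

Since $H$ identifies $\sK$ with $\Dperf(\Lambda)$, the quotient of $\tD$ by $\sE$ and $\sK$ embeds in $\Dfd(\Lambda)/\Dperf(\Lambda)$. By Lemma~\ref{lem:gorenstein}, the same quotient embeds in $\Dsg(Y)$, and every object of $\Dsg(Y)$ is a summand of an object in the image.
\end{proof}

\subsection{Spherical objects}
It remains to recognize a node from its singularity category. For results of this kind see also \cite{KKP24}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
Let $\cT$ be the $k$-spherical generator, and let $\Lambda$ be as above. In a minimal strictly unital model of $\Lambda$, the $n$-th product of the generator $\epsilon$ of degree $k$ would have degree $n(k-1)+2>k$. Hence $\Lambda\simeq\CC[\epsilon]/(\epsilon^2)$. In the same way, all operations involving $\epsilon$ on a minimal module raise the degree, so $\Dfd(\Lambda)$ is generated by $\CC$. The algebra $\RHom_\Lambda(\CC,\CC)$ is $\CC[\theta]$ with $\deg\theta=1-k$ if $k\ge2$, and it is $\CC[\![\theta]\!]$ in degree zero if $k=1$. Under Koszul duality, $\Lambda$ corresponds to a shift of the cone of $\theta$. Proposition~\ref{prop:sg} thus gives an embedding
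\begin{equation}\label{eq:embedding}
\Dsg(Y)\subset\Dperf(\mathbb K),\qquad
\mathbb K=\begin{cases}\CC[\theta,\theta^{-1}]&\text{if }k\ge2,\\ \CC(\!(\theta)\!)&\text{if }k=1.\end{cases}
\end{equation}
Every object on the right is a finite sum of shifts of $\mathbb K$.

\emph{There is exactly one singular point.} If $Y$ were smooth, Lemma~\ref{lem:gorenstein} would give $\tD=\langle\sK,\sE\rangle$. Then $\Lambda$ would be smooth and $\CC$ would be a perfect $\Lambda$-module. This is impossible, because $\Ext^\bullet_\Lambda(\CC,\CC)$ is infinite-dimensional. So there is a singular point $y$.

Since $Y$ is Gorenstein, the map $\Ext^i(M,N)\to\Hom_{\Dsg(Y)}(M,N[i])$ is bijective for $i\gg0$, for any $M,N\in\Db(Y)$; see \cite[\S6.3]{Buc21} and \cite[\S1]{Orl04}. The groups $\Ext^i(\cO_y,\cO_y)$ are nonzero for all $i\ge0$, which excludes $k=1$. For $k\ge2$, any two nonzero objects of $\Dperf(\mathbb K)$ have nonzero morphisms in arbitrarily large degrees. Skyscraper sheaves at distinct points are orthogonal, so $y$ is the only singular point.

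\emph{The point is a node.} By \eqref{eq:embedding}, the dimensions of $\Ext^i(\cO_y,\cO_y)$ are bounded. Let $\rho$ be the number of relations in a minimal presentation of $\widehat\cO_{Y,y}$. The series $\sum_i\dim\Ext^i(\cO_y,\cO_y)s^i$ dominates $(1-s^2)^{-\rho}$ coefficientwise \cite[\S7.1]{Avr98}. So $\rho=1$, and $y$ is a hypersurface singularity.

Let $f_2$ be the quadratic part of its equation. By \cite{Sjo76}, the algebra $\Ext^\bullet(\cO_y,\cO_y)$ is the Clifford algebra over $\CC[u]$ of the form $uf_2$, where $u$ has degree $2$ and the tangent space has degree $1$. Suppose that $v\ne0$ lies in the radical of $f_2$. Then $x=u^nv$ is nonzero, and $xzx=0$ for all $z\in\Ext^\bullet(\cO_y,\cO_y)$. For $n\gg0$, the element $x$ remains nonzero in the graded endomorphism algebra of $\cO_y$ in $\Dsg(Y)$. By \eqref{eq:embedding}, this is a matrix algebra over $\mathbb K$. Multiplying a suitable matrix unit by powers of $\theta^{-1}$, we find elements $z$ of arbitrarily large degree with $xzx\ne0$. Such $z$ come from $\Ext^\bullet(\cO_y,\cO_y)$, a contradiction. So $f_2$ is nondegenerate, and $y$ is a node by the Morse lemma.

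\emph{The value of $k$.} The category $\Dsg(Y)^\oplus$ is a nonzero thick subcategory of $\Dperf(\mathbb K)$, so it is the whole category. It thus has $k-1$ indecomposable objects up to isomorphism. By Kn\"orrer periodicity \cite{Kno87} and \cite[Theorem~2.10]{Orl11}, this number is $1$ for a node of even dimension and $2$ for a node of odd dimension.
\end{proof}

\begin{thebibliography}{CGL+22}
\small
\bibitem[Abu15]{Abu15} R.~Abuaf, \emph{Wonderful resolutions and categorical crepant resolutions of singularities}, J. Reine Angew. Math. 708 (2015).
\bibitem[AL17]{AL17} R.~Anno, T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017).
\bibitem[Avr98]{Avr98} L.~Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, 1998.
\bibitem[AG71]{AG71} L.~Avramov, E.~Golod, \emph{Homology algebra of the Koszul complex of a local Gorenstein ring}, Math. Notes 9 (1971).
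\bibitem[BFK19]{BFK19} M.~Ballard, D.~Favero, L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).
\bibitem[Bar20]{Bar20} F.~Barbacovi, \emph{On the composition of two spherical twists}, arXiv:2006.06016.
\bibitem[BMS18]{BMS18} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[BB73]{BB73} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[BV03]{BV03} A.~Bondal, M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).
\bibitem[Buc21]{Buc21} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, 2021.
\bibitem[CGL+22]{CGL} W.~Cattani, F.~Giovenzana, S.~Liu, P.~Magni, L.~Martinelli, L.~Pertusi, J.~Song, \emph{Kernels of categorical resolutions of nodal singularities}, arXiv:2209.12853.
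\bibitem[Cro25]{Cro25} C.~Crossley, \emph{A categorical flop in dimension one}, arXiv:2505.06940.
\bibitem[Efi17]{Efi17} A.~Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.
\bibitem[Efi20]{Efi20} A.~Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. 22 (2020).
\bibitem[FK18]{FK18} D.~Favero, T.~Kelly, \emph{Fractional Calabi--Yau categories from Landau--Ginzburg models}, Algebr. Geom. 5 (2018).
\bibitem[Fie24]{Fie24} C.~Fietz, \emph{Categorical resolutions of cuspidal singularities}, arXiv:2411.19380.
\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GS26]{GS26} B.~Gerpe Vilas, G.~Shuklin, \emph{A crepant categorical resolution for simple normal crossing varieties}, arXiv:2612.35779.
\bibitem[HL15]{HL15} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
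\bibitem[KKP24]{KKP24} M.~Kalck, C.~Klapproth, N.~Pavic, \emph{Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory}, arXiv:2404.07816.
\bibitem[KY16]{KY16} M.~Kalck, D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).
\bibitem[Kn\"o87]{Kno87} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, 2007.
\bibitem[Kuz08]{Kuz08} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. 13 (2008).
\bibitem[KL15]{KL15} A.~Kuznetsov, V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. 2015, no.~13.
\bibitem[KS22a]{KS23} A.~Kuznetsov, E.~Shinder, \emph{Categorical absorptions of singularities and degenerations}, arXiv:2207.06477.
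\bibitem[KS22b]{KS25} A.~Kuznetsov, E.~Shinder, \emph{Homologically finite-dimensional objects in triangulated categories}, arXiv:2211.09418.
\bibitem[LS14]{LS14} V.~Lunts, O.~Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. 108 (2014).
\bibitem[Nee92]{Nee92} A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).
\bibitem[Orl04]{Orl04} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004).
\bibitem[Orl09]{Orl09} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270, 2009.
\bibitem[Orl11]{Orl11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).
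\bibitem[Orl16]{Orl16} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).
\bibitem[Sj\"o76]{Sjo76} G.~Sj\"odin, \emph{A set of generators for $\mathrm{Ext}_R(k,k)$}, Math. Scand. 38 (1976).
\bibitem[Tel00]{Tel00} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\end{thebibliography}

\end{document}
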